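\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\vect}{\opname{vect}}
\newcommand{\add}{\opname{add}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\mt}{\mathcal{T}}

\begin{document}

\title[Tilting bundles and irrational slopes]{Connecting tilting bundles of tubular type along an irrational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geng proved that the basic tilting bundles on a weighted projective line of tubular type form a connected subgraph of the tilting graph. We give a short proof, which reads off a sequence of mutations from a line segment of constant irrational slope in the real Grothendieck group. It also shows that the tilting bundles whose slope range contains a given irrational number form a connected subgraph.
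\end{abstract}

\maketitle

\section{Introduction}

The tilting graph of a hereditary abelian category, studied by Happel and Unger~\cite{HU}, has the isomorphism classes of basic tilting objects as vertices and the mutations as edges. For the category $\coh\X$ of coherent sheaves on a weighted projective line $\X$, we denote it by $\cg(\mt_\X)$. Its connectedness is due to Barot, Kussin and Lenzing~\cite{BKL} in tubular type and to Fu and Geng~\cite{FG} in wild type.

A mutation may replace a vector bundle by a sheaf of finite length. It is therefore a separate question whether the full subgraph $\cg(\mt^v_\X)$ of tilting bundles is connected. Geng~\cite{G} answered it in tubular type, and this note gives a new proof of that result.

\begin{thm}[{\cite[Theorem 1.1]{G}}; see Theorem~\ref{main}]\label{intro1}
For every weighted projective line $\X$ of tubular type, the graph $\cg(\mt^v_\X)$ is connected.
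\end{thm}

The proof in~\cite{G} first connects tilting bundles with a common quasi-simple summand, using tame hereditary perpendicular categories and an analysis of slopes under APR mutations. It then reaches a line bundle by a descent on denominators, using autoequivalences of the derived category.

We need none of these tools, nor the classification of indecomposable bundles. Beyond general facts on tilting sheaves, we use only the Riemann--Roch formula and a formula for the Euler quadratic form as a sum of squares. Recall that the \emph{slope range} of a tilting bundle is the smallest interval containing the slopes of its indecomposable summands. Theorem~\ref{intro1} follows in a few lines from a more precise statement.

\begin{thm}[see Theorem~\ref{slice}]\label{intro2}
Let $\X$ be of tubular type and let $\alpha$ be irrational. The basic tilting bundles whose slope range contains $\alpha$ form a connected subgraph of $\cg(\mt^v_\X)$.
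\end{thm}

The summands of a tilting bundle span a cone in the real Grothendieck group. We join two such cones by a generic segment on which the rank is $1$ and the degree is $\alpha$. Because $\alpha$ is irrational, the segment meets only finitely many cones, and each passage from one cone to the next is a mutation.

Cones of this kind are well known for finite dimensional algebras~\cite{Hi,DIJ,A}, as is the idea of following a generic path through them. The closest argument we know is that of Tomonaga~\cite[Theorem 3.1, Corollary 3.4]{T}. For certain projective morphisms with fibres of dimension at most one, it connects all tilting bundles in this way, provided that the indecomposable rigid bundles have bounded rank. In tubular type the ranks are unbounded. Our contribution is the observation that they become bounded along a generic segment of irrational slope (Lemma~\ref{finite}). For an earlier use of irrational slopes, in the study of infinite dimensional modules over tubular algebras, see~\cite{HP}.

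Section~\ref{S:pre} collects the general facts we use, and Section~\ref{S:tub} contains two numerical lemmas for tubular type. Section~\ref{S:mut} describes mutation in terms of cones. Both theorems are proved in Section~\ref{S:con}.

\medskip
\noindent{\bf Notation.}
We work over an algebraically closed field $k$ and write $\D=\Hom_k(-,k)$. Tilting sheaves are basic and are taken up to isomorphism. The indecomposable summands of a tilting sheaf $T$ are denoted by $T_1,\dots,T_n$.

\section{Preliminary}\label{S:pre}

\subsection{Coherent sheaves}
Our reference for this subsection and the next is~\cite{GL}. Let $\X$ have weights $2\le p_1\le\dots\le p_t$, with least common multiple $p$. The line bundles $\co(\vec x)$ are indexed by the abelian group with generators $\vec x_1,\dots,\vec x_t$ and relations $p_1\vec x_1=\dots=p_t\vec x_t=:\vec c$.

The category $\coh\X$ is hereditary and has finite dimensional $\Hom$ and $\Ext$ spaces. It satisfies Serre duality
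\[
\D\Ext^1(E,F)\cong\Hom(F,\tau E),
\]
where $\tau$ is the twist by $(t-2)\vec c-\sum_i\vec x_i$. An indecomposable sheaf is either a vector bundle or a uniserial sheaf of finite length. If $E$ is a vector bundle and $S$ has finite length, then
\begin{equation}\label{vanish}
\Hom(S,E)=0=\Ext^1(E,S).
\end{equation}

\subsection{Slopes and the Euler form}
The Grothendieck group $K_0(\X)$ is free of rank $n=2+\sum_i(p_i-1)$. Put $V=K_0(\X)\otimes_\Z\R$. A linear subspace of $V$ is \emph{rational} if it is spanned by elements of $K_0(\X)$.

Rank and degree are the linear forms on $V$ for which $\co(\sum_i l_i\vec x_i)$ has rank $1$ and degree $\sum_i l_ip/p_i$. They are linearly independent and take integer values on $K_0(\X)$. A nonzero vector bundle $E$ has positive rank, and its \emph{slope} is $\deg E/\rk E$.

The Euler form $\chi(E,F)=\dim\Hom(E,F)-\dim\Ext^1(E,F)$ extends bilinearly to $V$, and we put $q(x)=\chi(x,x)$. By Serre duality,
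\begin{equation}\label{serre}
\chi(x,y)=-\chi(y,\tau x).
\end{equation}

\subsection{Tilting sheaves and mutation}
A sheaf $T$ is \emph{rigid} if $\Ext^1(T,T)=0$. It is \emph{tilting} if, in addition, no nonzero sheaf $X$ satisfies $\Hom(T,X)=0=\Ext^1(T,X)$. For example,
\[
T_{can}=\co\oplus\co(\vec c)\oplus\bigoplus_{i=1}^t\bigoplus_{j=1}^{p_i-1}\co(j\vec x_i)
\]
and all its twists are tilting bundles~\cite{GL}. The following two lemmas hold for every weight type; see also the summary in~\cite[Section 2.1]{FG}.

\begin{lem}[\cite{HR,HRS,HU}]\label{basic}
An indecomposable rigid sheaf $E$ has endomorphism ring $k$, so $q(E)=1$. If $T$ is a tilting sheaf, then $[T_1],\dots,[T_n]$ is a basis of $K_0(\X)$, and every sheaf $X$ with $T\oplus X$ rigid lies in $\add T$.
\end{lem}

\begin{lem}[{\cite{Hu}, \cite[Proposition 3.6]{HU}}]\label{exchange}
Let $T=T_s\oplus\overline T$ be a tilting sheaf. There is a unique indecomposable $T_s^*\not\cong T_s$ such that $T_s^*\oplus\overline T$ is tilting. For some $B\in\add\overline T$ there is an exact sequence
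\[
0\to T_s\to B\to T_s^*\to0\qquad\text{or}\qquad 0\to T_s^*\to B\to T_s\to0 .
\]
\end{lem}

The sheaf $T_s^*\oplus\overline T$ is the \emph{mutation} of $T$ at $T_s$.

\section{Tubular type}\label{S:tub}

From now on $\X$ is of tubular type, that is, $\sum_i(1-1/p_i)=2$. The weights are then $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. In particular $p=p_t\ge2$ and $n\ge6$.

\subsection{The quadratic form}
The next lemma is classical ({\it cf.}~\cite[Chapter 5]{R}). We include the computation.

\begin{lem}\label{form}
The form $q$ is positive semidefinite, and its zero set $R$ is a rational subspace of dimension $2$. The form $q+\rk^2+\deg^2$ is positive definite.
\end{lem}

\begin{proof}
Write $x=a[\co]+b[\co(\vec c)]+\sum_{i,j}c_{ij}[\co(j\vec x_i)]$ in the basis given by $T_{can}$. Put $e=a+b$ and $u_{ij}=c_{ij}+e/p_i$. Counting morphisms between the summands of $T_{can}$ and completing squares gives
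\begin{align*}
q(x)&=e^2+\sum_i\Big(e\sum_jc_{ij}+\sum_{j\le l}c_{ij}c_{il}\Big)\\
&=e^2+\frac12\sum_i\Big(\sum_ju_{ij}^2+\Big(\sum_ju_{ij}\Big)^2-\Big(1-\frac1{p_i}\Big)e^2\Big).
\end{align*}
The terms in $e^2$ cancel. Hence $q\ge0$, and $R$ is defined by the $n-2$ independent rational equations $u_{ij}=0$. For $x\in R$ we have $\rk x=e-e\sum_i(1-1/p_i)=-e$. If this vanishes, then $x=b([\co(\vec c)]-[\co])$ and $\deg x=bp$. So $q$, $\rk$ and $\deg$ vanish together only at $0$.
\end{proof}

In particular, $\|x\|=\sqrt{q(x)}$ is a seminorm on $V$.

\subsection{Riemann--Roch theorem}
In tubular type, the Riemann--Roch formula~\cite[2.9]{GL} reads
\begin{equation}\label{RR}
\sum_{j=0}^{p-1}\chi(\tau^jE,F)=\rk E\,\deg F-\rk F\,\deg E .
\end{equation}

\begin{lem}\label{det}
Any two indecomposable summands $E,F$ of a tilting sheaf satisfy
\[
|\rk E\,\deg F-\rk F\,\deg E|\le p^2 .
\]
\end{lem}

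\begin{proof}
Put $h_j=\chi(\tau^jE,F)$, so that $h_0\ge0$. By \eqref{serre} and Lemmas~\ref{basic} and~\ref{form},
\[
h_{j}-h_{j-1}=\chi(\tau^{j}E,F)+\chi(F,\tau^{j}E)=q([\tau^{j}E]+[F])-2\ge-2 .
\]
Thus $h_j\ge-2j$ for $j\ge0$, and the sum in \eqref{RR} is at least $-p(p-1)$. Exchanging $E$ and $F$ gives the upper bound.
\end{proof}

\section{Cones and bundle-mutation}\label{S:mut}

\subsection{The cone of a tilting bundle}
For a tilting bundle $T$, put
\[
C(T)=\sum_{i=1}^n\R_{\ge0}[T_i],\qquad C^\circ(T)=\sum_{i=1}^n\R_{>0}[T_i].
\]
By Lemma~\ref{basic}, $C^\circ(T)$ is open in $V$ and has closure $C(T)$. The proof of the next lemma is the usual stability argument ({\it cf.}~\cite{BST,A} for modules).

\begin{lem}\label{disjoint}
Let $T$ and $U$ be tilting bundles. If $C^\circ(T)$ meets $C(U)$, then $T\cong U$.
\end{lem}

\begin{proof}
Since $C^\circ(T)$ is open, it contains a point $z$ of $C^\circ(U)$. Suppose that $\Ext^1(T,U)\neq0$. Then there is a nonzero morphism $U\to\tau T$; let $I$ be its image. As $I$ is a nonzero quotient of $U$ and $\coh\X$ is hereditary, $\Hom(U,I)\ne0$ and $\Ext^1(U,I)=0$. Hence $\chi(z,I)>0$. But $\Hom(T,I)\subseteq\Hom(T,\tau T)=0$, so $\chi(z,I)\le0$, a contradiction. By symmetry $T\oplus U$ is rigid, and Lemma~\ref{basic} gives $T\cong U$.
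\end{proof}

\subsection{Bundle-mutations}
To recognize the mutations that lead to a bundle, consider the convex set
\[
P=\{x\in V\mid \chi(x,S)>0\text{ for every nonzero sheaf $S$ of finite length}\}.
\]

\begin{lem}\label{cross}
Let $T$ be a tilting bundle.
\begin{itemize}
\item[(1)] $C^\circ(T)\subseteq P$.
\item[(2)] Suppose that $z=\sum_{i\ne s}a_i[T_i]$ lies in $P$, with all $a_i>0$. Then the mutation $T^*$ of $T$ at $T_s$ is a tilting bundle, $z\in C(T^*)$, and $C(T)\cup C(T^*)$ is a neighbourhood of $z$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $S\neq0$ have finite length. By \eqref{vanish}, $\chi(T_i,S)=\dim\Hom(T_i,S)$. These numbers are not all zero, because $T$ is tilting.

(2) If $T_s^*$ had finite length, then \eqref{vanish} and the rigidity of $T^*$ would give $\chi(T_s^*,T_i)=0$ for all $i\ne s$. By \eqref{serre} we would get $\chi(z,\tau T_s^*)=0$, contrary to $z\in P$. So $T^*$ is a bundle.

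The point $z$ lies in the relative interior of the facet spanned by the $[T_i]$ with $i\neq s$, which is common to $C(T)$ and $C(T^*)$. By Lemma~\ref{exchange}, $[T_s]+[T_s^*]$ lies in the span of this facet. So the two cones lie on opposite sides of it, and their union is a neighbourhood of $z$.
\end{proof}

\section{Connectedness of tilting bundles}\label{S:con}

For an irrational number $\alpha$, put
\[
H_\alpha=\{x\in V\mid \rk x=1,\ \deg x=\alpha\}.
\]
This is an affine space of dimension $n-2$. Let $\cg_\alpha$ be the full subgraph of $\cg(\mt_\X^v)$ on the tilting bundles whose slope range contains $\alpha$.

For a tilting bundle $T$, the numbers $w_i=\deg T_i-\alpha\rk T_i$ are nonzero. A point $\sum_ia_i[T_i]$ lies in $H_\alpha$ exactly when $\sum_ia_i\rk T_i=1$ and $\sum_ia_iw_i=0$. Consequently the following conditions are equivalent:
\begin{itemize}
\item $T$ is a vertex of $\cg_\alpha$;
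\item both signs occur among the $w_i$;
\item $C(T)$ meets $H_\alpha$;
\item $C^\circ(T)$ meets $H_\alpha$.
\end{itemize}

\subsection{Finiteness at an irrational slope}

\begin{lem}\label{finite}
A compact subset $\sigma$ of $H_\alpha\setminus R$ meets $C(T)$ for only finitely many tilting bundles $T$.
\end{lem}

\begin{proof}
Choose $N\ge1$ such that $\|z\|\ge1/N$ for all $z\in\sigma$. Let $T$ be a tilting bundle and suppose that $z=\sum_ia_i[T_i]\in\sigma$ with $a_i\ge0$. Put $r_i=\rk T_i$, and number the summands so that $r_1$ is minimal. Since $\|[T_i]\|=1$ and $\sum_ia_ir_i=1$, we have
\[
1/N\le\|z\|\le\sum_ia_i\le 1/r_1 .
\]
Thus $r_1\le N$.

We now bound the other ranks. Both signs occur among the $w_i$. Whenever $w_iw_j<0$, Lemma~\ref{det} gives
\begin{equation}\label{key}
r_i|w_j|+r_j|w_i|=|r_iw_j-r_jw_i|=|r_i\deg T_j-r_j\deg T_i|\le p^2 .
\end{equation}
For $M\ge1$, put
\[
\varepsilon(M)=\min\{|d-\alpha r| : d,r\in\Z,\ 1\le r\le M\}.
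\]
This number is positive because $\alpha$ is irrational. As $|w_1|\ge\varepsilon(N)$, inequality \eqref{key} shows that $r_j\le N':=p^2/\varepsilon(N)$ for all $j$ with $w_1w_j<0$. Fix one such $j$. As $|w_j|\ge\varepsilon(N')$, the same inequality shows that $r_i\le p^2/\varepsilon(N')$ for all $i$ with $w_1w_i>0$. It also shows that $|w_i|\le p^2$ for every $i$.

Hence the ranks and degrees of all the $T_i$ are bounded independently of $T$, while $q(T_i)=1$. Since $q+\rk^2+\deg^2$ is positive definite, the classes $[T_i]$ lie in a fixed finite subset of $K_0(\X)$. So there are finitely many possibilities for $C(T)$, and $C(T)$ determines $T$ by Lemma~\ref{disjoint}.
\end{proof}

\subsection{Connectedness at an irrational slope}

\begin{thm}\label{slice}
The graph $\cg_\alpha$ is connected for every irrational number $\alpha$.
\end{thm}

\begin{proof}
Let $T$ and $T'$ be vertices of $\cg_\alpha$. We first choose a segment joining their cones.

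Let $W\subseteq V$ be a rational subspace of dimension at most $n-2$ which meets $H_\alpha$. Its image under $(\rk,\deg)$ is spanned by integer vectors and contains $(1,\alpha)$, so it is all of $\R^2$. Therefore $W\cap H_\alpha$ has dimension $\dim W-2$, and its codimension in $H_\alpha$ is at least $2$.

There are countably many such $W$, and countably many proper affine subspaces cannot cover a nonempty open subset of $H_\alpha$. So we can choose $x\in C^\circ(T)\cap H_\alpha$ outside every $W$. We can then choose $y\in C^\circ(T')\cap H_\alpha$ outside the affine span of $\{x\}\cup(W\cap H_\alpha)$ for every $W$. The segment $\sigma=[x,y]\subseteq H_\alpha$ meets no $W$. In particular, it avoids $R$ and all faces of codimension at least $2$ of the cones of tilting bundles. Moreover $\sigma\subseteq P$, by Lemma~\ref{cross}(1) and convexity.

Let $\Gamma$ be the connected component of $T$ in $\cg_\alpha$, and put
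\[
Z=\sigma\cap\bigcup_{U\in\Gamma}C(U).
\]
This set contains $x$, and it is closed by Lemma~\ref{finite}. We claim that it is open in $\sigma$. Let $z\in\sigma\cap C(U)$ with $U\in\Gamma$. If $z\in C^\circ(U)$, then $C(U)$ is a neighbourhood of $z$. Otherwise exactly one coordinate of $z$ in the basis $[U_1],\dots,[U_n]$ vanishes. Lemma~\ref{cross}(2) then gives a tilting bundle $U^*$ adjacent to $U$ such that $C(U)\cup C(U^*)$ is a neighbourhood of $z$. Since $z\in C(U^*)\cap H_\alpha$, the bundle $U^*$ is a vertex of $\cg_\alpha$, and hence of $\Gamma$. This proves the claim.

As $\sigma$ is connected, $Z=\sigma$. So $y\in C^\circ(T')\cap C(U)$ for some $U\in\Gamma$, and $T'\cong U$ by Lemma~\ref{disjoint}.
\end{proof}

\subsection{Connectedness of the subgraph}

\begin{thm}\label{main}
For every weighted projective line $\X$ of tubular type, the graph $\cg(\mt^v_\X)$ is connected.
\end{thm}

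\begin{proof}
For $m\in\Z$, the tilting bundle $T_{can}(m\vec x_t)$ has slope range $[m,m+p]$. Since $p\ge2$, two consecutive ranges share an irrational number. By Theorem~\ref{slice}, all these bundles lie in one component of $\cg(\mt^v_\X)$.

Let $T$ be any tilting bundle. Its summands do not all have the same slope, because their classes span $V$ and the forms $\rk$ and $\deg$ are linearly independent. So the slope range of $T$ contains an irrational number $\alpha$. Theorem~\ref{slice} connects $T$ with $T_{can}(\lfloor\alpha\rfloor\vec x_t)$.
\end{proof}

As in~\cite{G}, one recovers the theorem of Barot, Kussin and Lenzing by mutating at the summands of finite length, longest first.

\begin{cor}[{\cite[Theorem 8.8]{BKL}}]
For $\X$ of tubular type, the tilting graph $\cg(\mt_\X)$ is connected.
\end{cor}

\begin{proof}
Let $T$ be a tilting sheaf which is not a bundle, and let $T_s$ be longest among its indecomposable summands of finite length. Suppose that $T_s^*$ has finite length. Then so does the sheaf $B$ of Lemma~\ref{exchange}, and $T_s$ is a subobject or a quotient of $B$. Being uniserial, $T_s$ is a subobject or a quotient of a single indecomposable summand $T_i$ of $B$, where $i\neq s$. The choice of $T_s$ forces $T_s\cong T_i$, a contradiction.

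Thus mutation at $T_s$ lowers the number of summands of finite length. Repeating this step leads to a tilting bundle, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
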